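\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\snr}{\mathrm{SNR}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\E}{\mathbb{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Compress-and-Forward with Multiple Antennas:\\ An Elementary Proof of Diversity-Multiplexing Optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the slowly fading relay channel with $m$ source, $n$ destination and $k$ relay antennas. Yuksel and Erkip showed that its full-duplex diversity-multiplexing tradeoff (DMT) is the smaller of the $m\times(n+k)$ and $(m+k)\times n$ point-to-point tradeoffs, and that compress-and-forward (CF) attains it. We give a short proof from first principles. The relay rounds just enough of its samples to make up what the direct link lacks, and sends a hash of the result. The upper bound and all three decoding steps are then read off from the formula for a Gaussian density. The proof uses no relay coding theorem, cut-set theorem, typicality lemma or optimization of the quantizer. The point-to-point outage exponent is quoted only to evaluate the curve. The same argument shows that CF is optimal for clustered nodes and for half-duplex relays.
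\end{abstract}

\begin{IEEEkeywords}
compress-and-forward, diversity-multiplexing tradeoff, fading channels, multiple-input multiple-output (MIMO), relay channel.
\end{IEEEkeywords}

\section{Introduction}
On a slowly fading link, extra antennas can be spent on reliability or on rate. The diversity-multiplexing tradeoff (DMT) of Zheng and Tse \cite{ZT} describes this exchange at high signal-to-noise ratio (SNR). When some of the antennas belong to a relay, the system can do no better than if they were wired to the destination, and no better than if they were wired to the source. Yuksel and Erkip \cite{YE} proved that for a full-duplex relay these are the only limitations, and that compress-and-forward (CF) meets them.

In this paper we reduce their theorem to the following accounting. Let $C_0$ be the rate of the direct link. Let $C_S$ and $C_D$ be the rates when the relay antennas are wired to the destination and to the source, respectively. At target rate $R$, the destination is short by $R-C_0$. Up to a constant, each rounded relay sample is worth $C_S-C_0$ to the destination, and costs the same amount to deliver. So the relay forwards just enough samples to cover the shortfall. It has that many samples if $R<C_S$. Its link to the destination, of rate $C_D-C_0$, can carry them if $R<C_D$.

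\subsection{Related Work}
The proof in \cite{YE} starts from the cut-set theorem and the CF coding theorem of Cover and El Gamal \cite{CEG}. It fixes the variance of a Gaussian test channel through an implicit determinant equation, and then estimates the outage probability of the resulting rate. The shortest later route that we know is that of Jin and Kim \cite{JK}. They insert a unit variance test channel into an equivalent form of the CF rate \cite{EMZ} and obtain a constant gap to the cut-set bound. In both cases the calculation is brief, and most of the work lies in the quoted coding theorem. Its proof uses covering, packing and typicality lemmas, followed by a passage from finite to Gaussian alphabets \cite{EK}.

Quantize-map-and-forward \cite{ADT} and noisy network coding \cite{LKEC,KOE} give constant gaps for general networks. These schemes need no channel knowledge at the relays, and replace the successive decoding of CF by a joint decoder over all blocks. In \cite{PAT} such a gap is used to find the single antenna half-duplex DMT. The multiple antenna half-duplex curve is computed in \cite{KV}.

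Our ingredients have precedents. Rounding at the noise level is used in \cite{ADT}, and scalar quantization followed by lossless coding in \cite{Ziv}. Compressing only a fraction of the samples is the time-sharing device of \cite{EMZ}. Listening just long enough is the principle of the dynamic protocols in \cite{AES,GGP}. Cover and Kim \cite{CK} show, for a class of deterministic relay channels, that each forwarded bit is worth one bit to the destination. Lemma~\ref{lem:conv} below is the order-infinity case of Arimoto's converse \cite{Ari}, and Lemma~\ref{lem:ball} is a form of the usual pairwise error bound for Gaussian codes.

\subsection{Contributions}
The optimality results are those of \cite{YE}. Our contribution is their proof.
\begin{itemize}
\item We prove the full-duplex theorem \cite[Theorem 1]{YE}, coding argument included, from three lemmas of a few lines each. Rounding replaces the covering argument, and a count of lattice points replaces the Wyner--Ziv theorem.
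\item We bound the error probability of actual codes, so no separate argument is needed to show that outage dominates error.
\item Our two bounds hold for every fading distribution. This gives the clustered case \cite[Theorem 3]{YE} at once, and the half-duplex case \cite[Theorem 6]{YE} after one small change in each bound.
\end{itemize}

Section~\ref{sec:model} sets up the model and Section~\ref{sec:prelim} proves the lemmas. Full-duplex and half-duplex relays are treated in Sections~\ref{sec:fd} and \ref{sec:hd}. Section~\ref{sec:concl} closes the paper.

\section{System Model}\label{sec:model}
The source, destination and relay have $m$, $n$ and $k$ antennas. In each time slot,
\[
Y_R=\bH_{SR}X_S+Z_R,\qquad Y_D=\bH_{SD}X_S+\bH_{RD}X_R+Z_D,
\]
with independent $\CN(0,1)$ noise entries. The triple $\bH=(\bH_{SR},\bH_{SD},\bH_{RD})$ is drawn once and stays fixed. As for CF in \cite{YE}, it is known to the relay and the destination but not to the source. In the \emph{non-clustered} system its entries are independent, zero mean, circular Gaussian, with a fixed positive variance on each link. In the \emph{clustered} system one of the relay's two links is deterministic instead.

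A code of length $\ell$ and rate $R$ carries one of at least $e^{\ell R}$ equally likely messages. All logarithms are natural. The relay input is a function of $\bH$ and of the relay's past observations. In every transmission the source and the relay spend energy at most $\ell P_S$ and $\ell P_R$, where $P_S$ and $P_R$ are fixed positive multiples of $\snr$. The error probability $P_e$ is averaged over message, noise and fading.

A family of codes, one for each $\snr$ and of any lengths, has multiplexing gain $r=\lim R/\log\snr$ and diversity $\liminf(-\log P_e/\log\snr)$. The optimal DMT $d(r)$ is the supremum of the diversities at gain $r>0$, and $d(0)$ is its limit at zero.

In a \emph{CF code} the relay quantizes each received block, and sends a bin index of the result during the next block. The destination first decodes the bin index. It then recovers the quantized block, with its own received signal as side information. Last, it decodes the message.

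\section{Preliminaries}\label{sec:prelim}
Put $\rho=\frac12\min\{P_S/m,P_R/k\}$. This is a fixed multiple of $\snr$, so it may replace $\snr$ in the limits above. For a matrix $G$ define
\[
K_G=\bI+\rho GG^\dagger,\qquad L(G)=\det K_G,\qquad \|v\|_G^2=v^\dagger K_G^{-1}v .
\]
A channel matrix acts on a sequence slot by slot, and $L$ is multiplicative over slots. The three rates of the introduction are
\[
C_0=\log L(\bH_{SD}),\qquad
C_S=\log L\!\left(\begin{bmatrix}\bH_{SR}\\ \bH_{SD}\end{bmatrix}\right),\qquad
C_D=\log L\big([\,\bH_{SD}\ \ \bH_{RD}\,]\big).
\]

Let $d_{mn}(r)$ interpolate linearly between the values $(m-r)(n-r)$ at the integers $0\le r\le\min\{m,n\}$, and vanish for larger $r$. The following is the only result that our proofs quote.

\begin{proposition}[{\cite[Theorem 4]{ZT}}]\label{prop:zt}
If $G$ is $n\times m$ with i.i.d.\ $\CN(0,1)$ entries and $0<r<\min\{m,n\}$, then $P(\log L(G)\le r\log\rho)=\rho^{-d_{mn}(r)+o(1)}$ as $\rho\to\infty$.
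\end{proposition}

The probability is monotone in the threshold and $d_{mn}$ is continuous. Hence the formula holds for all $r>0$ and all thresholds $(r+o(1))\log\rho$. It also holds when rows or columns of $G$ are scaled by fixed positive constants, since this changes each singular value by a bounded factor.

We use two facts. For $X\sim\CN(0,\rho\bI)$ and all vectors $v,x,z$,
\begin{align}
\E\, e^{-\|v-GX\|^2}&=e^{-\|v\|_G^2}/L(G),\label{eq:gauss}\\
\|Gx+z\|_G^2&\le\|x\|^2/\rho+\|z\|^2.\label{eq:proj}
\end{align}
If $G$ has $p$ rows, both sides of (\ref{eq:gauss}) equal $\pi^p$ times the density at $v$ of $GX+Z$, with $Z\sim\CN(0,\bI)$ independent of $X$. For (\ref{eq:proj}), let $A=[\sqrt\rho\,G\ \ \bI]$, so that $K_G=AA^\dagger$. Then apply the orthogonal projection $A^\dagger K_G^{-1}A$ to the vector $(x/\sqrt\rho,z)$.

\begin{lemma}\label{lem:conv}
Let $W$ be uniform on $M$ messages, let $X$ be a random vector with $\|X\|^2\le\rho T$, and let $Z\sim\CN(0,\bI)$ be independent of $(W,X)$. Any function of $GX+Z$ equals $W$ with probability at most $e^TL(G)/M$.
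\end{lemma}
\begin{IEEEproof}
By (\ref{eq:proj}), the density of $GX+Z$ given any message is at most $\pi^{-p}e^{T-\|v\|_G^2}$. This function integrates to $e^TL(G)$, and the $M$ decision regions are disjoint.
\end{IEEEproof}

\begin{lemma}\label{lem:ball}
For $X\sim\CN(0,\rho\bI)$ and every $v$, we have $P(\|v-GX\|^2\le T)\le e^T/L(G)$.
\end{lemma}
\begin{IEEEproof}
Apply Markov's inequality to (\ref{eq:gauss}).
\end{IEEEproof}

\begin{lemma}\label{lem:count}
Let $G$ consist of a matrix $G_1$ with $p$ rows stacked on a matrix $G_2$. For every $y$, at most $8^pe^TL(G)/L(G_2)$ points $q\in\mathbb{Z}[i]^p$ satisfy $\|(q,y)\|_G^2\le T$.
\end{lemma}
\begin{IEEEproof}
The sum of a nonnegative unimodal function over the integers is at most its maximum plus its integral. Applied in each real coordinate, this gives $\sum_qe^{-\|q-v\|^2}\le(1+\sqrt\pi)^{2p}\le8^p$ for every $v$. Using (\ref{eq:gauss}) twice, the number of points is at most
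\[
e^T\sum_qe^{-\|(q,y)\|_G^2}
=e^TL(G)\,\E\Big[e^{-\|y-G_2X\|^2}\sum_qe^{-\|q-G_1X\|^2}\Big]
\le\frac{8^pe^TL(G)}{L(G_2)}.
\]
\end{IEEEproof}

\section{Multiple Antenna Nodes, Full-Duplex Relay}\label{sec:fd}
We begin with the main theorem, and then observe that its proof also covers clustering.

\subsection{Non-Clustered}
\begin{theorem}[{\cite[Theorem 1]{YE}}]\label{thm:main}
For all $m$, $n$ and $k$, the non-clustered full-duplex relay channel has
\[
d(r)=\min\{d_{m(n+k)}(r),\,d_{(m+k)n}(r)\},
\]
and CF codes attain this tradeoff.
\end{theorem}

\begin{IEEEproof}
Let $C=\min\{C_S,C_D\}$. Define the constants
\[
\kappa=(P_S+P_R)/\rho,\qquad \gamma=m+n+3k+1,\qquad c=\max\{\kappa+2,\,6\gamma+1\},
\]
which do not depend on $\snr$. We show that for all $R>0$ and $\eta>0$,
\begin{align}
P_e&\ge\tfrac12P(C\le R-c)&&\text{for every code of rate }R,\label{eq:lower}\\
P_e&\le P(C\le R+c)+\eta&&\text{for some CF code of rate }R.\label{eq:upper}
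\end{align}
The probability $P(C\le x)$ lies between the maximum and the sum of $P(C_S\le x)$ and $P(C_D\le x)$. So these bounds, with $\eta=e^{-\rho}$, and Proposition~\ref{prop:zt} prove the theorem.

\medskip
\noindent\textit{1) Upper Bound:}
Fix $\bH$ and a code of length $\ell$. The total transmitted energy is at most $\rho\kappa\ell$. The decision is a function of
\[
Y_D=[\,\bH_{SD}\ \ \bH_{RD}\,]\begin{bmatrix}X_S\\X_R\end{bmatrix}+Z_D .
\]
Since $Y_R$ determines $X_R$, it is also a function of
\[
\begin{bmatrix}Y_R\\Y_D-\bH_{RD}X_R\end{bmatrix}
=\begin{bmatrix}\bH_{SR}\\ \bH_{SD}\end{bmatrix}X_S+\begin{bmatrix}Z_R\\Z_D\end{bmatrix}.
\]
In each display the noise is independent of the message and the input. Applying Lemma~\ref{lem:conv} to both, we get
\begin{equation}\label{eq:correct}
P(\text{correct}\mid\bH)\le e^{\ell(\kappa+C-R)}.
\end{equation}
This is below $1/2$ when $C\le R-c$, which proves (\ref{eq:lower}).

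\medskip
\noindent\textit{2) Achievability:}
Fix an integer $B\ge R$. We send $B$ messages, each with $M=\lceil e^{NR}\rceil$ values, in $B+1$ blocks of $N$ slots. The overall rate is at least $R-1$. Put $T=\gamma N$. We will let $N\to\infty$ with everything else fixed.

Independently for each block, draw source codewords $x(1),\dots,x(M)$ and relay codewords $u(1),u(2),\dots$ with i.i.d.\ $\CN(0,\rho)$ entries. Also draw an independent label $\lambda(q)$, uniform on $(0,1]$, for every finite string $q$ over $\mathbb{Z}[i]$. None of these depends on $\bH$.

Fix $\bH$ with $C>R+6\gamma$. For other $\bH$ the relay sends zero and we count an error. If $C_0\ge R+2\gamma$, no help is needed, and we set $\alpha=0$ and $J=1$. Otherwise define $\alpha$ and $J$ by
\begin{equation}\label{eq:choice}
C_0+\alpha(C_S-C_0)=R+2\gamma,\qquad J=\big\lceil e^{N(R-C_0+5\gamma)}\big\rceil .
\end{equation}
Here $0<\alpha<1$, because $C_S>R+2\gamma$.

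In each block the source sends the codeword $x=x(w)$ of its current message. The relay keeps its first $a=\lfloor\alpha N\rfloor$ received vectors and rounds their real and imaginary parts to the nearest integers. This gives $q\in\mathbb{Z}[i]^{ka}$. In the next block it sends $u(j)$, where $j=\lceil J\lambda(q)\rceil$ is the bin of $q$. The relay sends $u(1)$ in the first block, and the source sends $x(1)$ in the last.

Let $y=\bH_{SD}x+Z_D$ be the destination's block with the relay signal removed. Then $(q,y)=Gx+z$, where $G$ applies $\bH_{SR}$ in the first $a$ slots and $\bH_{SD}$ in all slots, so that
\begin{equation}\label{eq:LG}
\log L(G)=NC_0+a(C_S-C_0).
\end{equation}
The vector $z$ consists of noise and rounding errors, and $\|z\|^2\le2\|Z_R\|^2+kN+\|Z_D\|^2$. By the law of large numbers, with probability tending to one,
\begin{equation}\label{eq:good}
\|x\|^2/\rho+\|z\|^2\le T .
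\end{equation}
In each of the following steps the destination looks for the unique candidate that passes a test. It suffices to bound the error of each step when it is given the correct results of earlier steps.

\smallskip
\emph{Step 1: the bin index.}
Let $K=K_{\bH_{SD}}$ and $F=K^{-1/2}\bH_{RD}$. The destination multiplies the next received block by $K^{-1/2}$. This whitens the sum of source signal and noise, and leaves $v=Fu(j)+Z'$ with $Z'\sim\CN(0,\bI_{nN})$. In each slot,
\[
L(F)=\det(K+\rho\bH_{RD}\bH_{RD}^\dagger)/\det K=e^{C_D-C_0}.
\]
The test for an index $j'\le J$ is $\|v-Fu(j')\|^2\le T$. The true index passes with probability tending to one. Given $j$, the other codewords are independent of $v$. By Lemma~\ref{lem:ball}, the probability that one of them passes is at most
\begin{equation}\label{eq:step1}
(J-1)\,e^{T-N(C_D-C_0)}\le e^{N(R+6\gamma-C_D)}\to0 .
\end{equation}

\smallskip
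\emph{Step 2: the quantized block.}
The destination knows the previous bin index, so it can compute $y$. If $a=0$ there is nothing to recover. Otherwise the test for a point $q'\in\mathbb{Z}[i]^{ka}$ in bin $j$ is $\|(q',y)\|_G^2\le T$. The true point passes by (\ref{eq:proj}) and (\ref{eq:good}). By Lemma~\ref{lem:count}, (\ref{eq:choice}) and (\ref{eq:LG}), the number of points in all bins that satisfy this inequality is at most
\[
8^{kN}e^{T+a(C_S-C_0)}\le e^{N(R-C_0+4\gamma)}\le Je^{-\gamma N}.
\]
The labels are independent of $(q,y)$, so each wrong point falls in bin $j$ with probability $1/J$. The probability that any of them does is at most $e^{-\gamma N}$.

\smallskip
\emph{Step 3: the message.}
The test for a message $w'$ is $\|(q,y)-Gx(w')\|^2\le T$. The true message passes by (\ref{eq:good}). The other codewords are independent of $(q,y)$, and our choice of $\alpha$ gives $\log L(G)\ge N(R+2\gamma)-C_S$. By Lemma~\ref{lem:ball}, the probability that one of them passes is at most
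\[
(M-1)\,e^T/L(G)\le e^{C_S-\gamma N}\to0 .
\]

\smallskip
To enforce the power constraints, the source or relay sends zero in place of any codeword whose energy exceeds $NP_S$ or $NP_R$, respectively. The mean energies are at most half these limits, so this happens with probability tending to zero.

There are only $B+1$ blocks, so the total error probability tends to zero for every $\bH$ with $C>R+6\gamma$. By dominated convergence, its average over $\bH$ is at most $P(C\le R+6\gamma)+\eta$ for large $N$. Some fixed choice of codewords and labels does at least as well as the average. Replacing $R$ by $R+1$ gives (\ref{eq:upper}).
\end{IEEEproof}

\subsection{Clustered}
The distribution of $\bH$ played no part in (\ref{eq:lower}) and (\ref{eq:upper}). We can therefore compare CF with any other scheme without computing the tradeoff.

\begin{theorem}[cf.\ {\cite[Theorem 3]{YE}}]\label{thm:any}
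With a full-duplex relay, CF is DMT optimal for every distribution of $\bH$, and in particular for the clustered system.
\end{theorem}
\begin{IEEEproof}
Take any family of codes with rates $R$, error probabilities $P_e$ and multiplexing gain $r>0$. For large $\snr$, (\ref{eq:upper}) and (\ref{eq:lower}) give CF codes of rate $R-2c$ with error probability at most
\[
P(C\le R-c)+e^{-\rho}\le2P_e+e^{-\rho}.
\]
These have the same multiplexing gain and at least the same diversity.
\end{IEEEproof}

\section{Multiple Antenna Nodes, Half-Duplex Relay}\label{sec:hd}
A half-duplex relay either listens or transmits in each slot. In the most general class of \cite{YE}, the \emph{random, dynamic} protocols, its schedule may depend on $\bH$ and on what it has heard, and so may carry information. We call a protocol \emph{static} if the fraction $t$ of listening slots is fixed in advance.

\begin{theorem}[cf.\ {\cite[Theorem 6]{YE}}]\label{thm:hd}
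For all $m$, $n$, $k$ and every distribution of $\bH$, half-duplex CF is DMT optimal among random, dynamic protocols. Static CF is DMT optimal among static protocols.
\end{theorem}
\begin{IEEEproof}
Define
\[
C_S(t)=C_0+t(C_S-C_0),\qquad C_D(t)=C_0+(1-t)(C_D-C_0),
\]
and now let $C=\min\{C_S(t),C_D(t)\}$. In the static case $t$ is the given fraction. In the dynamic case it is the smallest $t\in[0,1]$ that maximizes this minimum for the given $\bH$. We check (\ref{eq:lower}) and (\ref{eq:upper}) for this $C$. The proof of Theorem~\ref{thm:any} then applies unchanged.

\medskip
\noindent\textit{1) Upper Bound:}
Fix $\bH$ and one of the $2^\ell$ schedules, with listening fraction $t'$. In the two displays before (\ref{eq:correct}), replace $\bH_{RD}$ by zero in its listening slots, and delete the relay's observations in its other slots. The resulting matrices have $\log L$ equal to $\ell C_D(t')$ and $\ell C_S(t')$. On the event that the relay follows this schedule, the decision is a fixed function of either modified observation. By Lemma~\ref{lem:conv}, the probability that this event occurs and the decision is correct is at most $e^{\ell(\kappa+C-R)}$. Summing over schedules multiplies the bound by $2^\ell$. Since $c\ge\kappa+2$, it is still below $1/2$ when $C\le R-c$.

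\medskip
\noindent\textit{2) Achievability:}
Use the same code. In each block the relay listens in the first $\lfloor tN\rfloor$ slots, and sends only the remaining symbols of its codeword. In the static case we take $N$ with $tN$ an integer. Since $C_S(t)>R+2\gamma$, we have $\alpha\le t$, so the relay hears every sample that it needs. Steps 2 and 3 are therefore unchanged. In Step 1 the matrix $F$ acts in at least $(1-t)N$ slots and is replaced by zero in the others. Hence (\ref{eq:step1}) holds with $C_D(t)$ in place of $C_D$.
\end{IEEEproof}

\subsection{Discussion}
In \cite{YE}, the performance of CF is expressed through the single-letter rate $I(X_S;\hat Y_R,Y_D|X_R)$, subject to $I(\hat Y_R;Y_R|X_R,Y_D)\le I(X_R;Y_D)$. Our proofs do not use this formula, but the same accounting applies to it. Take independent $\CN(0,\rho\bI)$ inputs. Let $\hat Y_R$ be $Y_R$ plus $\CN(0,\bI_k)$ noise with probability $\alpha$, and an erasure otherwise. The rate and the constraint become
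\[
C_0+\alpha\delta\qquad\text{and}\qquad\alpha(\delta+k\log2)\le C_D-C_0,
\]
where $\delta$ is the gain at $\alpha=1$. Doubling the noise on $k$ antennas costs at most $k\log2$, so $\delta\ge C_S-C_0-k\log2$. The largest feasible $\alpha\le1$ thus gives a rate of at least $\min\{C_S,C_D\}-k\log2$, and this rate also has the optimal outage exponent. For a half-duplex relay, require $\alpha\le t$ and replace $C_D$ by $C_D(t)$.

The gap $k\log 2$ agrees with the estimates in \cite{JK}. The constant $c$ in our direct argument is larger, which has no effect on the DMT. We have not treated the other topics of \cite{YE}: decode-and-forward, explicit clustered and half-duplex curves, and networks with several sources or relays.

\section{Conclusion}\label{sec:concl}
We have derived the DMT of the multiple antenna full-duplex relay channel, and the optimality of CF for full-duplex and half-duplex relays, without relying on a relay coding theorem. The relay only has to round some of its samples and hash them. The cut around the source decides whether it has enough samples, and the cut around the destination decides whether the hash gets through.

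\end{document}
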